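\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\1}{\boldsymbol{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hconv}{\mathbin{\hat\circledast}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Correlation-length bounds for the stochastic heat equation:
a short proof, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Conus, Joseph, and Khoshnevisan bounds the correlation length of
the nonlinear stochastic heat equation by $O(|\log\epsilon|)$, and asserts a
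much smaller bound when the nonlinearity is bounded. We give a short proof of
the first assertion, with the optimal order $|\log\epsilon|^{1/3}$, by
conditioning the solution on the noise in a strip. We then show that the second
assertion is false. Its application to intermittent islands remains true, in a
stronger form.\\

\noindent{\it Keywords:} Stochastic heat equation, correlation length,
conditional expectation, islands.\\

\noindent{\it AMS subject classification:} Primary 60H15; Secondary 35R60.
\end{abstract}

\section{Introduction}
This note concerns the equation
\begin{equation}\label{heat}
  \frac{\partial}{\partial t}u_t(x)=\frac12\frac{\partial^2}{\partial x^2}u_t(x)
  +\sigma(u_t(x))\dot W_t(x),\qquad u_0\equiv1,
\end{equation}
on $(0,\infty)\times\R$, in which $\dot W$ is a space-time white noise and
$\sigma:\R\to\R$ is Lipschitz. It is classical \cite{Dalang,Walsh} that
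\eqref{heat} has a unique continuous mild solution, that every moment of
$u_s(y)$ is bounded on $[0,t]\times\R$, and that the law of $(u,W)$ is invariant
under spatial shifts.

Conus, Joseph, and Khoshnevisan \cite{CJK12} measure the range of dependence of
$u_t$ in the following way. Write $\mathcal L(\ell)$ for the class of weakly
stationary fields $\{Y_x\}_{x\in\R}$, on the underlying probability space, in
which each $Y_z$ is independent of every finite family $(Y_{x_i})$ with
$\min_i|z-x_i|\ge\ell$. The \emph{correlation length} of $u_t$ is
\begin{equation}
  L_{u_t}(\epsilon;\delta):=\inf\Big\{\ell>0:\ \inf_{Y\in\mathcal L(\ell)}
  \sup_{x\in\R}\P\{|u_t(x)-Y_x|>\delta\}<\epsilon\Big\}.
\end{equation}
Their main theorem \cite[Theorem 1.4]{CJK12} makes two assertions, for fixed
$t>0$ and $\epsilon\downarrow0$. The first is that, for some $K>0$,
\begin{equation}\label{old1}
  L_{u_t}\Big(\epsilon;\e^{-K|\log\epsilon|^{2/3}}\Big)=O(|\log\epsilon|).
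\end{equation}
The second is that, if $\sigma$ is bounded, then for some $\theta\in(0,1)$,
\begin{equation}\label{old2}
  L_{u_t}\bigg(\epsilon;\Big[\frac{\log|\log\epsilon|}{|\log\epsilon|}
  \Big]^\theta\bigg)=O\big([\log|\log\epsilon|]^{3/2}\big).
\end{equation}
We prove a stronger form of \eqref{old1}. We do not prove \eqref{old2}, because
it is false as stated; we disprove it instead.

\begin{theorem}\label{th:main}
For every Lipschitz $\sigma$ and all $t,K>0$,
\begin{equation}\label{new}
  L_{u_t}\Big(\epsilon;\e^{-K|\log\epsilon|^{2/3}}\Big)
  =O\big(|\log\epsilon|^{1/3}\big)\qquad(\epsilon\downarrow0).
\end{equation}
\end{theorem}

The exponent $1/3$ cannot be lowered; see Remark \ref{rem:sharp}.

The proof of \eqref{old1} in \cite{CJK12} imports two approximations from
\cite{CJK13}. First $u$ is replaced by the solution of an equation with a moving
window of integration, and then that solution is replaced by a Picard iterate.
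Khoshnevisan, Kim, and Xiao \cite{KKX} use the same scheme for large $t$, and
Candil \cite{Candil} localizes by means of boundary conditions. The shortest
localization argument that we know, and the closest to ours, is that of Li and
Milesis \cite[Lemma 4.1]{LM}. They solve \eqref{heat} again with the noise
switched off outside an interval, check by Picard iteration that the new
solution is local, and compare it with $u$ in a weighted norm. They do not track
the dependence on the order of the moment, which \eqref{old1} requires.

Our proof solves no second equation. The approximation is
\begin{equation}\label{Y}
  Y_x:=\E\big[\,u_t(x)\ \big|\ \text{the noise in }
  (0,\infty)\times(x-r,x+r)\,\big].
\end{equation}
This field is stationary, and noises in disjoint strips are independent, so
$Y\in\mathcal L(2r)$ by its very definition. Only the error needs an estimate,
and one weighted inequality supplies it. The weighted norm is not new: the
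weight in time comes from Foondun and Khoshnevisan \cite{FK}, and the weight in
space from Conus and Khoshnevisan \cite{CK}.

Our second theorem refutes \eqref{old2} for every $\theta>0$, since
$L_{u_t}(\epsilon;\delta)$ can only increase when $\delta$ decreases.

\begin{theorem}\label{th:counter}
For every $t>0$ there exist a bounded Lipschitz function
$\sigma:\R\to(0,\infty)$ and a sequence $\epsilon_i\downarrow0$ such that
\begin{equation}
  L_{u_t}\big(\epsilon_i;\tfrac18\big)\ge|\log\epsilon_i|^{1/16}
  \qquad\text{for all $i$}.
\end{equation}
\end{theorem}

In \cite{CJK12}, \eqref{old2} is deduced from Lemmas 2.2 and 2.4, which are
stated there without proof. They cannot both be correct. The only use made of
\eqref{old2} in that paper is to bound the length of the islands in $[0,R]$ by
$O(\log R\cdot[\log\log R]^{3/2})$ when $\sigma$ is bounded away from $0$ and
$\infty$. An island is, in particular, an interval on which $u_t\ge a$ for a
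given $a>1$. Hence the next result recovers that bound and improves it.

\begin{proposition}\label{pr:islands}
Let $\sigma$ be bounded, $t>0$, and $a>1$. Almost surely, the longest
subinterval of $[0,R]$ on which $u_t\ge a$ has length $O(\log R)$ as
$R\to\infty$.
\end{proposition}

The function in Theorem \ref{th:counter} has infimum zero, so we leave one
question undecided.\\

\noindent\textbf{Open Problem.} Does \eqref{old2} hold under the stronger
hypothesis $0<\inf\sigma\le\sup\sigma<\infty$?\\

We write $p_s(y):=(2\pi s)^{-1/2}\e^{-y^2/(2s)}$, and $\|\cdot\|_k$ for the norm
of $L^k(\P)$. For a predictable field $\Phi$ we put
\begin{equation}
  (p\circledast\Phi)_s(x):=\int_{(0,s)\times\R}p_{s-\tau}(y-x)\Phi_\tau(y)\,
  W(\d\tau\,\d y),
\end{equation}
and $p*\Phi$ is the same integral with $\d\tau\,\d y$ in place of
$W(\d\tau\,\d y)$. Thus \eqref{heat} reads $u=1+p\circledast\sigma(u)$.

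Section \ref{sec:main} contains the entire proof of Theorem \ref{th:main}.
Theorem \ref{th:counter} is proved in \S\ref{sec:counter}, and Proposition
\ref{pr:islands} in \S\ref{sec:islands}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}
Fix $t>0$. For $k\ge2$ and $\lambda>0$, set
\begin{equation}
  \N(\Phi):=\sup_{0\le s\le t}\ \sup_{y\in\R}\
  \e^{-\lambda^2s-\lambda|y|}\,\|\Phi_s(y)\|_k .
\end{equation}

\begin{lemma}\label{lem:young}
$\N(p\circledast\Phi)\le2\sqrt{k/\lambda}\;\N(\Phi)$.
\end{lemma}

\begin{proof}
Every continuous martingale $M$ with $M_0=0$ satisfies
$\|M_s\|_k^2\le4k\|\langle M\rangle_s\|_{k/2}$ \cite{CarlenKree}. This and
Minkowski's inequality give
\begin{align*}
  \|(p\circledast\Phi)_s(x)\|_k^2
  &\le4k\int_0^s\!\int_\R p_\tau(y)^2\,\|\Phi_{s-\tau}(x+y)\|_k^2\,\d y\,\d\tau\\
  &\le4k\,\N(\Phi)^2\,\e^{2\lambda^2s+2\lambda|x|}
  \int_0^\infty\!\e^{-2\lambda^2\tau}\int_\R p_\tau(y)^2\e^{2\lambda|y|}\,
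  \d y\,\d\tau .
\end{align*}
As $p_\tau^2=(4\pi\tau)^{-1/2}p_{\tau/2}$, the last $\d y$-integral is at most
$(\pi\tau)^{-1/2}\e^{\lambda^2\tau}$. So the double integral is at most
$1/\lambda$.
\end{proof}

Let $I:=(-r,r)$, and let $\Pi$ be conditional expectation given the noise in
$(0,\infty)\times I$. We need the rule, familiar from filtering theory, that
\begin{equation}\label{commute}
  \Pi(p\circledast\Phi)=p\circledast(\1_I\,\Pi\Phi).
\end{equation}
To check it, let $\xi$ be bounded and determined by the noise up to time $s$.
The same is then true of $\Pi\xi$, and
\[
  \Pi\big[\xi\,W((s,s']\times B)\big]=(\Pi\xi)\,W\big((s,s']\times(B\cap I)\big),
\]
because $W((s,s']\times(B\setminus I))$ is centered and independent of the pair
formed by $\xi$ and the noise in the strip. Linearity and the It\^o isometry
extend this to all square-integrable predictable integrands, and provide a
predictable version of $\Pi\Phi$.

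\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Lambda>0$ bound both $|\sigma(1)|$ and the Lipschitz constant of $\sigma$.
For $r\ge256\Lambda^2t$ take
\[
  \lambda:=\frac r{2t},\qquad k:=\frac{\lambda}{64\Lambda^2}\ge2,
\]
so that the constant in Lemma \ref{lem:young} is $1/(4\Lambda)$. All the norms
below are finite, because the moments of $u$ are bounded. First,
\[
  \N(\sigma(u))\le\Lambda+\Lambda\,\N(u-1)\le\Lambda+\tfrac14\N(\sigma(u)),
\]
and so $\N(\sigma(u))\le2\Lambda$. Since $\|\sigma(u_s(y))\|_k$ does not depend
on $y$, it follows that $\N(\1_{I^c}\sigma(u))\le2\Lambda\e^{-\lambda r}$.

Next, by \eqref{commute}, the error $D:=u-\Pi u$ satisfies
\[
  D=p\circledast\Big(\1_I\,(1-\Pi)\big[\sigma(u)-\sigma(\Pi u)\big]
  +\1_{I^c}\,\sigma(u)\Big),
\]
where we could insert $\sigma(\Pi u)$ because $1-\Pi$ annihilates it. The
operator $1-\Pi$ has norm at most $2$ on $L^k(\P)$. Therefore
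\[
  \N(D)\le\frac1{4\Lambda}\Big(2\Lambda\,\N(D)+2\Lambda\e^{-\lambda r}\Big),
  \qquad\text{that is,}\qquad\N(D)\le\e^{-\lambda r}.
\]
With $Y$ as in \eqref{Y}, this yields
$\|u_t(0)-Y_0\|_k\le\e^{\lambda^2t-\lambda r}=\e^{-r^2/(4t)}$. By stationarity
and Chebyshev's inequality, for every $x\in\R$,
\begin{equation}
  \P\Big\{|u_t(x)-Y_x|>\e^{-r^2/(8t)}\Big\}\le\e^{-kr^2/(8t)}
  =\exp\Big(-\frac{r^3}{1024\Lambda^2t^2}\Big).
\end{equation}
Since $Y\in\mathcal L(2r)$, we obtain \eqref{new} by taking
$r:=C|\log\epsilon|^{1/3}$ with $C^2\ge8tK$ and $C^3>1024\Lambda^2t^2$.
\end{proof}

\begin{remark}\label{rem:sharp}
The order in \eqref{new} is attained when $\sigma\equiv1$. In that case $u_t-1$
is a centered Gaussian field with covariance
$\Gamma(\ell)=\int_0^tp_{2s}(\ell)\,\d s\ge c\,\e^{-\ell^2/(2t)}$, and
\[
  \E\big[\sin(u_t(0)-1)\sin(u_t(\ell)-1)\big]=\e^{-\Gamma(0)}\sinh\Gamma(\ell).
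\]
If some $Y\in\mathcal L(\ell)$ approximates $u_t$ with parameters
$(\epsilon,\delta)$, then the independence of $Y_0$ and $Y_\ell$ bounds the left
side by $3(\delta+2\epsilon)$. Hence $\ell^2\ge2t|\log(\delta+2\epsilon)|-O(1)$.
\end{remark}

\section{Proof of Theorem \ref{th:counter}}\label{sec:counter}
The field $(s,x)\mapsto u_{ts}(x\sqrt t)$ solves \eqref{heat} with coefficient
$t^{1/4}\sigma$ and another white noise. We may therefore take $t=1$, provided
that we obtain an exponent larger than $1/16$. All times in this section lie in
$[0,1]$.

Let $\kappa:=10^{-3}$, and let $\Sigma$ be the set of $\kappa$-Lipschitz
functions from $\R$ to $[0,\kappa]$. Given $\sigma_*\in\Sigma$ with
$\inf\sigma_*>0$, and a level $a\le0$, we cut a notch in $\sigma_*$:
\begin{equation}\label{notch}
  \sigma(z):=\min\big\{\sigma_*(z),\ \kappa(\eta+|z-a|)\big\},
  \qquad\eta:=\e^{-m}.
\end{equation}
Here $m$ is large. Positive constants $c,C$, which may change from line to line,
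and the meaning of ``large,'' depend only on $\sigma_*$ and $a$.

The idea is to compare two costs, on the scale of $-\log\P$. For $u$ to cross the
level $a$ at one point costs at least $cm^{5/2}$. To cross it along a long
interval costs at most $Cm^2$ per unit length. So crossings at distance $m^{1/3}$
from one another are far from independent.

We use one substantial outside result, the lower-tail bound of Corwin and Ghosal
\cite[Theorem 1.2, with $f\equiv0$ and $T=1/2$]{CG}: if $Z$ solves \eqref{heat}
with $\sigma(z)=z$, then $Z_1(0)>0$ a.s., and for some $c>0$ and all large $m$,
\begin{equation}\label{CG}
  \P\{Z_1(0)\le\e^{-m}\}\le\e^{-cm^{5/2}}.
\end{equation}
[Pu \cite{Pu} has found the sharp constant, which we do not need.]

We begin with three simple estimates. The first inequality in the proof of Lemma
\ref{lem:young} shows that
\begin{equation}\label{bdd}
  \|(p\circledast\Phi)_s(y)\|_k\le2\sqrt k\,\sup|\Phi|\qquad(k\ge2).
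\end{equation}
Next, if $D=p\circledast\Phi$ has bounded second moments and $\gamma\ge0$, then
\begin{equation}\label{small}
  \|\Phi_s(y)\|_2\le\kappa\big(\gamma+\|D_s(y)\|_2\big)\ \text{ for all }s,y
  \quad\Longrightarrow\quad\sup_{s,y}\|D_s(y)\|_2\le\frac\gamma{100}.
\end{equation}
Indeed, Lemma \ref{lem:young} with $k=2$ and $\lambda=1$ gives
$\N(D)\le3\kappa(\gamma+\N(D))$, and the spatial weight may be centered at any
point. Finally, let $u$ and $\tilde u$ solve \eqref{heat} with coefficients
$\sigma\in\Sigma$ and $\tilde\sigma$, where $\tilde\sigma:\R\to[0,\kappa]$ is
Lipschitz. Then
\begin{equation}\label{stable}
  \P\big\{|u_1(x)-\tilde u_1(x)|>\tfrac18\big\}\le
  \sup_{s\le1}\P\big\{\sigma(\tilde u_s(0))\ne\tilde\sigma(\tilde u_s(0))\big\}.
\end{equation}
This follows from Chebyshev's inequality and \eqref{small}, with $D=u-\tilde u$
and $\gamma^2$ equal to the right side of \eqref{stable}.

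\begin{lemma}\label{lem:one}
For $\sigma$ as in \eqref{notch} and large $m$,
$\P\{u_1(0)\le a-\frac14\}\le\e^{-cm^{5/2}}$.
\end{lemma}

\begin{proof}
Let $\tilde u$ be the solution with coefficient
$\tilde\sigma(z):=\min\{\sigma(z),2\kappa|z-a|\}$, and put
$w:=(\tilde u-a)/(1-a)$. Since $\tilde\sigma(z)=\sigma(z)$ when $|z-a|\ge\eta$,
\eqref{stable} shows that
\[
  \P\{u_1(0)\le a-\tfrac14\}\le2\sup_{s\le1}\P\{w_s(0)\le\eta\}.
\]
Now $w=1+p\circledast(\beta w)$ for a predictable field $\beta$ with
$|\beta|\le1$. Rescaling time $s$ to time $1$ multiplies $\beta$ by $s^{1/4}$. So
it suffices to bound $\P\{w_1(0)\le\eta\}$ uniformly over such equations.

We compare $w$ with $Z$ in the convex order. [General comparisons of this kind
are due to Chen and Kim \cite{ChenKim}; here conditioning suffices.] Let $W'$ be
an independent white noise. By L\'evy's characterization,
$\beta\,\d W+(1-\beta^2)^{1/2}\,\d W'$ is a white noise; let it drive $Z$. As in
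\eqref{commute}, conditioning on $W$ removes the $W'$-integral and passes inside
the $W$-integral. Thus $\bar Z:=\E[Z\mid W]$ solves
$\bar Z=1+p\circledast(\beta\bar Z)$. Lemma \ref{lem:young}, with $k=2$ and
$\lambda=32$, gives $\N(w-\bar Z)\le\frac12\N(w-\bar Z)$, and so $w=\bar Z$. By
Jensen's inequality,
\[
  \e^{-1}\P\{w_1(0)\le\eta\}\le\E\,\e^{-w_1(0)/\eta}\le\E\,\e^{-Z_1(0)/\eta}
  \le\P\{Z_1(0)\le\sqrt\eta\}+\e^{-1/\sqrt\eta}.
\]
Now apply \eqref{CG}.
\end{proof}

Put $n:=\lfloor m^{5/3}\rfloor$, and $x_j:=jm^{1/3}\in[0,m^2]$ for $1\le j\le n$.

\begin{lemma}\label{lem:many}
For $\sigma$ as in \eqref{notch} and large $m$,
\[
  \P\big\{u_1(x_j)\le a-\tfrac34\text{ for at least $n/2$ indices $j$}\big\}
  \ge\e^{-Cm^4}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a drift that carries the solution across the notch.} Let
\[
  h:=\int_{a-1}^1\frac{\d z}{\eta+|z-a|}=2m+O(1).
\]
Solve $g'=-h\rho$ with $g(0)=1$, where $\rho:=\eta+|g-a|$. Then $g(1)=a-1$ and
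$\eta\le\rho\le2-a$. Define
\[
  b(s,z):=-h\big[\eta+(z-a)\sgn(g(s)-a)\big]
  =g'(s)+\frac{\rho'(s)}{\rho(s)}\,(z-g(s)),
\]
the second equality being valid for all but one $s$. Let $v$ solve the Lipschitz
equation $v=1+p*b(v)+p\circledast\sigma(v)$, where $b(v)$ stands for
$b(s,v_s(y))$. By variation of constants, $X:=(v-g)/\rho$ satisfies
\begin{equation}\label{X}
  X=p\circledast\big(\sigma(v)/\rho\big).
\end{equation}
With $V:=\eta+|v-a|$ we have
\begin{equation}\label{V}
  V\le\rho\,(1+|X|),\qquad|b(v)|\le hV,\qquad
  \min\{\inf\sigma_*,\kappa V\}\le\sigma(v)\le\kappa V.
\end{equation}
So \eqref{small} applies with $\gamma=1$, and $\|X_s(y)\|_2\le1/100$. Since
$v_1=a-1+(1+\eta)X_1$, we get $\P\{v_1(x_j)>a-\frac78\}\le\frac14$. By Markov's
inequality, the event
\[
  A:=\big\{v_1(x_j)\le a-\tfrac78\text{ for at least $n/2$ indices $j$}\big\}
\]
has $\P(A)\ge\frac12$.

\emph{Step 2: removing the drift on an interval.} Let $J:=[-3m^2,3m^2]$ and
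$H:=\1_J\,b(v)/\sigma(v)$. By \eqref{V}, $|H|\le Cm(1+|X|)$. Hence the martingale
$M_s:=\int_{(0,s)\times J}H\,\d W$ has $\E\langle M\rangle_1\le Cm^4$. By
\eqref{bdd} and \eqref{X}, $\sup_{s,y}\E\exp(\alpha H_s(y)^2)<\infty$ for some
$\alpha=\alpha(m)>0$. Jensen's inequality then gives Novikov's condition on all
sufficiently short time intervals. It follows \cite[Corollary 3.5.14]{KS} that
\[
  \d\Q:=\exp\big(-M_1-\tfrac12\langle M\rangle_1\big)\,\d\P
\]
is a probability measure. By Girsanov's theorem,
$\d\hat W:=\d W+H\,\d s\,\d y$ is a white noise under $\Q$. Jensen's inequality,
applied under $\P(\,\cdot\mid A)$, yields
\begin{equation}\label{QA}
  \Q(A)\ge\tfrac12\exp\big(-2\E|M_1|-\E\langle M\rangle_1\big)\ge\e^{-Cm^4}.
\end{equation}

\emph{Step 3: the remaining drift is too far away to matter.} In this step all
norms are taken under $\Q$, and $\hconv$ denotes convolution against $\hat W$.
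Let $\hat u$ solve \eqref{heat} with the noise $\hat W$, so that its law under
$\Q$ is that of $u$. We have
\begin{equation}\label{vQ}
  v=1+p*\big(\1_{J^c}b(v)\big)+p\hconv\sigma(v).
\end{equation}
Thus $V\le F+h\,p*V$, where $F:=2-a+|p\hconv\sigma(v)|$. Iterate this inequality
pathwise. The remainder after $i$ steps is at most $h^i(p*V)/(i-1)!$, which tends
to zero a.s.\ because $p*V$ has a finite mean under $\P$. Therefore, by
\eqref{bdd},
\[
  \sup_{s,y}\|V_s(y)\|_k\le\e^h\sup_{s,y}\|F_s(y)\|_k\le\e^h(2-a+\sqrt k).
\]
Take $k=\lambda=m^2$. For large $m$ we obtain $\|b(v)\|_k\le\e^{3m}$ at every
point. Center the weight in $\N$ at $x_j$, whose distance from $J^c$ is at least
$2\lambda$. Then $\N(\1_{J^c}b(v))\le\e^{3m-2\lambda^2}$. Also,
$\int_\R p_\tau(y)\e^{\lambda|y|}\d y\le2\e^{\lambda^2\tau/2}$ implies
$\N(p*\Phi)\le4\lambda^{-2}\N(\Phi)$. So \eqref{vQ} and Lemma \ref{lem:young}
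give
\[
  \N(v-\hat u)\le2\kappa\,\N(v-\hat u)+4\lambda^{-2}\e^{3m-2\lambda^2}.
\]
Consequently $\|v_1(x_j)-\hat u_1(x_j)\|_k\le\e^{3m-m^4}$, and for large $m$,
\[
  \Q\big\{|v_1(x_j)-\hat u_1(x_j)|>\tfrac18\big\}
  \le\big(8\e^{3m-m^4}\big)^{m^2}\le\e^{-m^5}.
\]
By this and \eqref{QA}, the probability in the lemma is at least
$\e^{-Cm^4}-n\e^{-m^5}$. Enlarging $C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
We first show that, for $\sigma$ as in \eqref{notch} and large $m$,
\begin{equation}\label{onenotch}
  L_{u_1}\big(\e^{-m^5};\tfrac14\big)\ge m^{1/3}.
\end{equation}
Otherwise some $Y\in\mathcal L(m^{1/3})$ has
$\P\{|u_1(x)-Y_x|>\frac14\}<\e^{-m^5}$ for all $x$. Let $B$ be the event that
$Y_{x_j}\le a-\frac12$ for at least $n/2$ indices $j$. The variables $Y_{x_j}$
are independent, so Lemma \ref{lem:one} gives
\[
  \P(B)\le2^n\big(\e^{-cm^{5/2}}+\e^{-m^5}\big)^{n/2}\le\e^{-cm^{25/6}}.
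\]
But Lemma \ref{lem:many} gives $\P(B)\ge\e^{-Cm^4}-n\e^{-m^5}$. Since $25/6>4$,
this is a contradiction for large $m$.

It remains to cut infinitely many notches. Start with $\sigma_0\equiv\kappa$ and
$m_0:=1$. Given $\sigma_{i-1}$ and $m_{i-1}$, let $a_i:=-\exp(m_{i-1}^5)$. Define
$\sigma_i$ by \eqref{notch} with $(\sigma_*,a,m)=(\sigma_{i-1},a_i,m_i)$, where
$m_i\ge m_{i-1}+1$ is large enough for \eqref{onenotch} to hold. Each $\sigma_i$
lies in $\Sigma$, has positive infimum, and differs from $\sigma_{i-1}$ only on
$(a_i-1,a_i+1)$. So $\sigma:=\lim_i\sigma_i$ lies in $\Sigma$ and equals
$\sigma_i$ on $[a_{i+1}+1,\infty)$. In particular, it is strictly positive.

Let $u$ and $u^{(i)}$ be the solutions with coefficients $\sigma$ and $\sigma_i$,
and put $\epsilon_i:=\exp(-2m_i^5)=a_{i+1}^{-2}$. By \eqref{stable},
\eqref{bdd}, and Chebyshev's inequality,
\[
  \P\big\{|u_1(x)-u^{(i)}_1(x)|>\tfrac18\big\}
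  \le\sup_{s\le1}\P\big\{|u^{(i)}_s(0)-1|>|a_{i+1}|\big\}\le\epsilon_i .
\]
Hence a field that approximates $u_1$ with parameters $(\epsilon_i,\frac18)$
approximates $u^{(i)}_1$ with parameters $(2\epsilon_i,\frac14)$. Since
$2\epsilon_i\le\exp(-m_i^5)$, \eqref{onenotch} implies
\[
  L_{u_1}\big(\epsilon_i;\tfrac18\big)\ge m_i^{1/3}
  =\big(\tfrac12|\log\epsilon_i|\big)^{1/15}.
\]
The theorem follows on discarding finitely many $i$.
\end{proof}

\section{Proof of Proposition \ref{pr:islands}}\label{sec:islands}
Let $|\sigma|\le S$, where $S>0$, and let $J$ be an interval of length $\ell$.
By the stochastic Fubini theorem,
\[
  \int_J(u_t(x)-1)\,\d x=\int_{(0,t)\times\R}\phi_s(y)\,\sigma(u_s(y))\,
  W(\d s\,\d y),\qquad\phi_s(y):=\int_Jp_{t-s}(y-x)\,\d x .
\]
Since $0\le\phi_s\le1$ and $\int_\R\phi_s=\ell$, the right side is the terminal
value of a continuous martingale whose quadratic variation is at most $S^2t\ell$.
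The exponential martingale inequality gives
\[
  \P\{u_t\ge a\text{ on }J\}\le\exp\Big(-\frac{(a-1)^2\ell}{2S^2t}\Big).
\]
For an integer $R\ge2$, choose $\ell:=6S^2t(a-1)^{-2}\log R$, which makes this
bound $R^{-3}$. Any subinterval of $[0,R]$ of length $\ell+1$ contains one of the
intervals $[j,j+\ell]$, $j=0,\ldots,R-1$. So the probability that $u_t\ge a$ on
some such subinterval is at most $R^{-2}$. The Borel--Cantelli lemma proves the
claim along the integers, and monotonicity in $R$ gives the rest.\qed

\end{document}
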